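\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Classification of integrable boundary conditions\\
for the Toda lattice on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boundary conditions that prescribe the normal derivatives of the
two-dimensional Toda lattice on a smooth curve are classified. The
condition may be of any order, and the Lax pairs may be glued by a
difference or pseudo-difference operator of any order. Exactly four
families are integrable. For conditions of general form and analytic
data, every gluing by a difference operator is reduced locally to one
of two basic cases by a Darboux transformation. Periodic reductions
admit such a gluing only on straight lines. Exact solutions are given
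for all four families.
\end{abstract}

\section{Introduction}

A soliton equation usually loses its integrability when a boundary is
introduced. The exceptional boundary conditions have been sought by
means of the Hamiltonian structure \cite{s}, of higher symmetries
\cite{aggh} and of the Lax pair \cite{hg}, \cite{h}. In the last
approach, the method of involutions, a condition is called integrable
if it allows one to glue the eigenfunctions of two inequivalent Lax
pairs along the boundary.

G\"urses, Habibullin and Zheltukhin \cite{ghz} applied this method on a
circle to the Toda lattice
\begin{equation}\label{toda}
\Delta u(n)=\omega(n-1)-\omega(n),\qquad
\omega(n)=e^{u(n)-u(n+1)},\qquad n\in\mathbb Z .
\end{equation}
Their definition allows a gluing operator of any order, but they
examined only multiplication operators. Vereshchagin treated general
contours for the hyperbolic lattice, also with multiplication operators
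\cite{v1}, and constructed further problems and solutions in
\cite{v2}. More is known on a straight line. For periodic lattices,
conditions with the terms $\sqrt{\omega(n)}$ were found in \cite{cdrs},
\cite{bcdr}, and conditions with tangential derivatives in \cite{bcr}.
The former were obtained for the infinite lattice in \cite{hv}. The
lists in \cite{bcdr}, \cite{bcr} rest on an ansatz: the condition comes
from a boundary Lagrangian of a given form, and the gluing matrix is
constant in a given gauge. To our knowledge no completeness theorem for
(\ref{toda}) is available, on a curve or on a line. We prove one here.

The approach is as follows. We write the gluing condition as a
recurrence for the coefficients of the gluing operator. Differentiating
it with respect to the field at a distant site bounds the order of the
operator, and the few remaining cases are solved completely.

In the next section we restrict the Lax pairs to a smooth curve
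$\Gamma$ with arc length $s$, curvature $\kappa$ and outer normal
$\nu$. For the circle $r=a$ one has $s=a\theta$, $\kappa=1/a$ and
$u_\nu=u_r$. The field $u$ may be complex, and
$q_n=e^{(u(n)-u(n+1))/2}$.

In the third section we consider all conditions
\begin{equation}\label{G}
u_\nu(n)=G_n(s,u,u_s,u_{ss},\dots),\qquad n\in\mathbb Z,
\end{equation}
where $G_n$ depends arbitrarily on $n$ and involves any finite set of
sites. We show that the only integrable ones are the Neumann condition
\begin{equation}\label{N}
u_\nu(n)=2n\kappa+g,
\end{equation}
the Robin conditions
\begin{equation}\label{R}
u_\nu(n)=2n\kappa+g+i(\epsilon_nq_n-\epsilon_{n-1}q_{n-1}),
\qquad \epsilon_n=\pm1,
\end{equation}
and the two oblique conditions
\begin{equation}\label{O}
u_\nu(n)+u_\nu(n+1)=(4n+2)\kappa+2g\pm i\bigl(u_s(n+1)-u_s(n)\bigr).
\end{equation}
Here $g$ is arbitrary but independent of $n$. We write $(\ref{O})_+$ and
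$(\ref{O})_-$ for the two signs. Of these four families only (\ref{N})
appears in \cite{ghz}. For $\kappa=0$, (\ref{R}) corresponds to the
conditions of \cite{cdrs}, \cite{hv}, and (\ref{O}) to case I of
\cite{bcr}. The curvature terms are those dictated by conformal
invariance. The main new point is that there is nothing else. In
particular, the other two conditions listed in the arXiv version of
\cite{ghz} are not integrable; we trace them to a sign.

In the fourth section we drop the form (\ref{G}). We show that any
analytic solution admitting a gluing difference operator is carried
locally, by a Darboux transformation, to a solution of (\ref{N}) or of
$(\ref{O})_+$.

In the fifth section we show that curvature of the boundary obstructs
the gluing for all periodic reductions, including the $\sinh$-Gordon
and Tzitzeica equations.

In the sixth section we give solutions with any number of parameters,
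in general non-radial, for (\ref{N})--(\ref{O}).

\section{Lax pairs on a curve}

Let $z=x+iy$. The lattice (\ref{toda}) has the Lax pair
\begin{equation}\label{lax1}
2\varphi_z(n)=\varphi(n+1)-2u_z(n)\varphi(n),\qquad
2\varphi_{\bar z}(n)=-\omega(n-1)\varphi(n-1).
\end{equation}
The involution $z\leftrightarrow\bar z$ gives a second pair
\begin{equation}\label{lax2}
2\chi_{\bar z}(n)=\chi(n+1)-2u_{\bar z}(n)\chi(n),\qquad
2\chi_z(n)=-\omega(n-1)\chi(n-1).
\end{equation}
The other involutions used in \cite{ghz} give nothing more. The
reflection in $n$ leads to the eigenfunction $(-1)^ne^{u(n)}\chi(n)$,
and the Kelvin transformation leads to a pair that is gauge equivalent
to this one on the circle (Lemma 7 of \cite{ghz}).

Let $dz/ds=e^{i\alpha(s)}$ on $\Gamma$, with the domain on the left, so
that $\kappa=\alpha_s$. Then
$2e^{i\alpha}\partial_z=\partial_s+i\partial_\nu$ and
$2e^{-i\alpha}\partial_{\bar z}=\partial_s-i\partial_\nu$. On $\Gamma$
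we put
\begin{equation}\label{trace}
Y(n)=e^{u(n)/2+in\alpha}\varphi(n),\qquad
\tilde Y(n)=e^{u(n)/2-in\alpha}\chi(n),
\end{equation}
and call $Y$ the trace of $\varphi$. Throughout, a dot means $2\,d/ds$,
$T$ is the shift $n\to n+1$, and $\top$ is transposition of infinite
matrices. The tangential parts of (\ref{lax1}), (\ref{lax2}) are
\begin{equation}\label{tang}
\dot Y=VY,\qquad \dot{\tilde Y}=-V^\top\tilde Y,\qquad V=J+\mu,
\end{equation}
where $J=q_nT-q_{n-1}T^{-1}=-J^\top$ and $\mu$ is the diagonal matrix
with entries $\mu_n=-i(u_\nu(n)-2n\kappa)$.

We glue the eigenfunctions by $\tilde Y=e^{i\int g\,ds}KY$, with $g$
independent of $n$. Substitution into (\ref{tang}) gives
\begin{equation}\label{glue}
\dot K+\beta K+K\beta=JK-KJ,\qquad \beta_n=\mu_n+ig .
\end{equation}
Since $J$ is tridiagonal, (\ref{glue}) makes sense for any infinite
matrix $K$. If $K$ is a solution, so is $K^\top$. We put $\Lambda=q_nT$
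and look for $K$ as a formal series
\begin{equation}\label{K}
K=\sum_{j\ge0}k_j(n)\Lambda^{m-j},\qquad m\in\mathbb Z .
\end{equation}

A {\it local function} is a smooth function of $s$ and of finitely many
of the independent variables $\partial_s^lu(n)$. Each variable ranges
over an interval, or over a disc, in which case the dependence on it is
holomorphic.

\begin{definition}\label{D}
The boundary condition (\ref{G}), with local functions $G_n$, is
integrable if there are a local function $g$ and a series (\ref{K}) for
which (\ref{glue}) holds identically when $u_\nu(n)=G_n$. The
coefficients $k_j(n)$ must be local functions, the order of the
derivatives in them must be bounded, and $k_0$ must not vanish.
\end{definition}

By (\ref{tang}) a differential operator acts on $Y$ as a difference
operator, that is, as a finite sum (\ref{K}). So the operators allowed
in Definition 2 of \cite{ghz} are included. So are the relations
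$P\tilde Y=QY$ with difference operators $P$, $Q$ and $P$ monic. Series
in increasing powers of $\Lambda$ reduce to (\ref{K}) by transposition.

\begin{lemma}\label{Lrec}
Let $\beta_n^\pm=\beta_n\pm u_s(n)$ and $k_{-1}=0$. The series (\ref{K})
solves (\ref{glue}) if and only if $k_0$ is independent of $n$ and, for
all $j\ge0$,
\begin{multline}\label{rec}
\dot k_j(n)+(\beta^+_n+\beta^-_{n+m-j})k_j(n)=k_{j+1}(n+1)-k_{j+1}(n)\\
+\omega(n+m-j)k_{j-1}(n)-\omega(n-1)k_{j-1}(n-1).
\end{multline}
\end{lemma}
{\bf Proof.} We have $J=\Lambda-\omega(n-1)\Lambda^{-1}$ and
$\Lambda^l=e^{(u(n)-u(n+l))/2}T^l$. The dot derivative of $\Lambda^l$ is
therefore $(u_s(n)-u_s(n+l))\Lambda^l$. The coefficient of
$\Lambda^{m+1}$ in (\ref{glue}) gives $k_0(n+1)=k_0(n)$, and that of
$\Lambda^{m-j}$ gives (\ref{rec}). $\Box$

\bigskip

Thus $k_0$ is a single function, and for any $K\ne0$ the requirement
$k_0\ne0$ is met by shrinking the ranges of the variables. Dividing $K$
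by $k_0$ replaces $g$ by
\begin{equation}\label{gshift}
g-i\,\partial_s\ln k_0 .
\end{equation}
Hence we may take $k_0=1$, and then (\ref{rec}) with $j=0$ reads
\begin{equation}\label{rec0}
\beta^+_n+\beta^-_{n+m}=k_1(n+1)-k_1(n).
\end{equation}
The bound on the order in Definition \ref{D} is necessary. Without it
(\ref{rec}) can be solved for $k_1,k_2,\dots$ in turn, whatever $G_n$
may be.

\section{Boundary conditions for the Toda lattice}

In Lemmas \ref{Lder}--\ref{Lpos} the $\beta_n$ are arbitrary local
functions, and $K$ is a solution of (\ref{glue}) as in Definition
\ref{D}, with $k_0=1$ and $m\ge0$. We call a site $p$ {\it free} if
$\beta_0,\dots,\beta_{m-1}$ contain neither $u(p)$ nor its derivatives.
All but finitely many sites are free, and for $m=0$ all are. We write
$D=\partial/\partial u(p)$ and $D'=\partial/\partial u_s(p)$. Note that
$D$ commutes with $d/ds$.

\begin{lemma}\label{Lder}
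If $p$ is free, then no $k_j(n)$ contains derivatives of $u(p)$, and
\begin{equation}\label{weight}
2Dk_j(n)=-k_j(n)\,D'(\beta^+_n+\beta^-_{n+m-j}).
\end{equation}
\end{lemma}
{\bf Proof.} Suppose that $l\ge1$ is the highest order of a derivative
of $u(p)$ in the coefficients of $K$. By (\ref{rec0}) the sums
$\beta_n+\beta_{n+m}$ contain no derivative of $u(p)$ of order above
$l$. Since $p$ is free, the same is true of every $\beta_n$. Hence
$\partial_s^{l+1}u(p)$ enters (\ref{rec}) only through $\dot k_j(n)$.
Its coefficient must vanish, so no $k_j(n)$ depends on
$\partial_s^lu(p)$. This is a contradiction. Now
$D'\dot k_j(n)=2Dk_j(n)$, and applying $D'$ to (\ref{rec}) gives
(\ref{weight}). $\Box$

\bigskip

\noindent In the next lemma we obtain the conditions (\ref{N}) and
(\ref{R}). Once $K$ is known to be independent of the field, the
equation to be solved is the lattice form of the one studied in
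\cite{bcdr}.

\begin{lemma}\label{Lzero}
Let $m=0$. Then either $K=1$ and $\beta_n=0$, or
\begin{equation}\label{KR}
K=(1-\epsilon_{n-1}T^{-1})^{-1}(1+\epsilon_{n-1}T^{-1}),\qquad
\beta_n=\epsilon_nq_n-\epsilon_{n-1}q_{n-1},
\end{equation}
with constants $\epsilon_n=\pm1$. In both cases (\ref{glue}) holds.
\end{lemma}
{\bf Proof.} All sites are free. By Lemma \ref{Lder} and (\ref{rec0}),
neither $k_j(n)$ nor $\beta_n$ contains derivatives. So (\ref{weight})
becomes $2Dk_j(n)=(\delta_{n-j,p}-\delta_{np})k_j(n)$. This says that
the matrix entries $K_{n,n-j}=k_j(n)e^{(u(n)-u(n-j))/2}$ depend on $s$
only. Put $K_{n+1,n}=2\epsilon_n(s)$. Then (\ref{rec0}) gives
$\beta_n=\epsilon_nq_n-\epsilon_{n-1}q_{n-1}$. Thus
$J\pm\beta=\sum_pq_pX_p^\pm$, where $X_p^\pm$ vanishes outside the rows
and columns $p$, $p+1$ and has there the block
\[
\begin{pmatrix}\pm\epsilon_p&1\\-1&\mp\epsilon_p\end{pmatrix}
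\]
with determinant $1-\epsilon_p^2$. The $q_p$ are independent variables.
Hence (\ref{glue}) is equivalent to $\dot K=0$ together with
$KX_p^+=X_p^-K$ for all $p$. Outside the block the last equation states
that
\begin{equation}\label{null}
(K_{bp},K_{b,p+1})
\begin{pmatrix}\epsilon_p&1\\-1&-\epsilon_p\end{pmatrix}=0,\qquad
\begin{pmatrix}-\epsilon_p&1\\-1&\epsilon_p\end{pmatrix}
\begin{pmatrix}K_{pb}\\K_{p+1,b}\end{pmatrix}=0
\end{equation}
for $b\ne p,p+1$.

Suppose that $\epsilon_p^2\ne1$ for some $p$. Then (\ref{null}) gives
$K_{p+2,p+1}=K_{p,p-1}=0$, that is, $\epsilon_{p\pm1}=0$. Repeating the
argument at the neighbouring sites shows that all $\epsilon_n$ vanish.
Then $\beta=0$, and $K=1$ by (\ref{null}).

Otherwise all $\epsilon_p=\pm1$, and (\ref{null}) gives
$K_{p+1,b}=\epsilon_pK_{pb}$ for $b<p$. Hence
$K_{nb}=2\epsilon_b\cdots\epsilon_{n-1}$ for $n>b$, which is (\ref{KR}).
This matrix satisfies both equations (\ref{null}). Inside the block,
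$KX_p^+$ and $X_p^-K$ both have the rows $(\epsilon_p,1)$ and
$(1,\epsilon_p)$. $\Box$

\bigskip

\noindent In the next lemma we exclude the higher orders and obtain
$(\ref{O})_+$.

\begin{lemma}\label{Lpos}
Let $m\ge1$. Then $m=1$, $K=J$ and
\begin{equation}\label{KO}
\beta_n+\beta_{n+1}=u_s(n+1)-u_s(n).
\end{equation}
Conversely, (\ref{KO}) implies that $J$ solves (\ref{glue}).
\end{lemma}
{\bf Proof.} Choose $p_0\ge m$ so that all sites $p\ge p_0$ are free,
and fix such a $p$. By (\ref{rec0}) and Lemma \ref{Lder} we have
$D'\beta^+_n=-D'\beta^-_{n+m}$. Also
$D'\beta_n^+=D'\beta_n^-+2\delta_{np}$, and $D'\beta_n^-=0$ for
$0\le n<m$. Induction in both directions gives
\[
D'\beta_n^+=0\ \ (n<p),\qquad D'\beta_p^+=2,\qquad
D'\beta_n^-=0\ \ (n<p+m).
\]
Therefore (\ref{weight}) yields, for $j\ge1$,
\begin{equation}\label{c1}
Dk_j(n)=0\ \ (n<p),\qquad Dk_j(p)=-k_j(p).
\end{equation}
Applying $D$ to (\ref{rec0}) we get $D\beta_n+D\beta_{n+m}=0$ for
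$n<p-1$. By the same induction,
\begin{equation}\label{c2}
D\beta_n^\pm=0\qquad (n<p+m-1).
\end{equation}

Suppose that $m\ge2$, and apply $D$ to (\ref{rec}) with $j=1$, $n=p-m$.
By (\ref{c1}) and (\ref{c2}) the only term that depends on $u(p)$ is
$\omega(p-1)$. We obtain $\omega(p-1)=0$, which is impossible. So $m=1$.

Now apply $D$ to (\ref{rec}) with $n=p-1$ and $j\ge1$. The only terms
that depend on $u(p)$ are $k_{j+1}(p)$ and, for $j=1$, the term
$\omega(p-1)$. By (\ref{c1}),
\[
k_2(p)=-\omega(p-1),\qquad k_j(p)=0\quad(j\ge3)
\]
for every $p\ge p_0$. We substitute these values into (\ref{rec}) with
$j=2$, $n=p$. Since $\dot\omega(p-1)=2(u_s(p-1)-u_s(p))\omega(p-1)$, the
result is
\[
-\omega(p-1)(\beta^+_{p-1}+\beta^-_p)
=\omega(p-1)\bigl(k_1(p)-k_1(p-1)\bigr).
\]
Together with (\ref{rec0}) this gives $k_1(p)=k_1(p-1)$. Applying $D$
and using (\ref{c1}) we find $k_1(p)=0$.

Thus $K-J$ is lower triangular and its rows $p\ge p_0$ vanish. Hence the
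rows $p\ge p_0$ of
\[
S=K+K^\top=(K-J)+(K-J)^\top
\]
vanish as well. The matrix $S$ solves (\ref{glue}). If its rows $n$ and
$n+1$ vanish, then row $n$ of (\ref{glue}) reads $q_{n-1}S_{n-1,b}=0$.
By downward induction $S=0$, and so $K=J$.

For $K=J$ the equation (\ref{glue}) is
$\dot q_n+(\beta_n+\beta_{n+1})q_n=0$, which is (\ref{KO}). $\Box$

\bigskip

\noindent Definition \ref{D} also applies to Dirichlet conditions. The
$u(n)$ are then given functions of $s$, and the independent variables
are $\partial_s^lu_\nu(n)$.

\begin{lemma}\label{Ldir}
No Dirichlet condition is integrable.
\end{lemma}
{\bf Proof.} Let $k_0=1$, and take $p$ such that $g$ contains neither
$u_\nu(p)$ nor its derivatives. If $\partial_s^lu_\nu(p)$, $l\ge0$, were
the highest of these variables present in $K$, the next one would enter
(\ref{rec}) only through $\dot k_j(n)$, which is impossible. So $K$ does
not involve $u_\nu(p)$. But the left-hand side of (\ref{rec0}) at $n=p$
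does. $\Box$

\bigskip

\noindent These lemmas give the classification.

\begin{theorem}\label{T1}
On any smooth curve, the condition (\ref{G}) is integrable if and only
if $u_\nu(n)=G_n$ satisfies (\ref{N}), (\ref{R}), $(\ref{O})_+$ or
$(\ref{O})_-$ with a local function $g$.
\end{theorem}
{\bf Proof.} We have $u_\nu(n)=2n\kappa+g+i\beta_n$. For $m\ge0$ the
statement is contained in Lemmas \ref{Lzero} and \ref{Lpos}. Let $m<0$.
The inverse series $K^{-1}$ begins with $\Lambda^{-m}$, and its
coefficients are local functions of bounded order. The series $K$ solves
(\ref{glue}) if and only if $K^{-1}$ solves it with $-\beta$ in place of
$\beta$. By Lemma \ref{Lpos} this happens exactly when $K^{-1}=J$ and
$(\ref{O})_-$ holds. $\Box$

\bigskip

In the oblique cases $G_0$ is arbitrary and determines the other $G_n$;
the gluing uses only (\ref{O}). In the list below the Lax pair consists
of (\ref{lax1}) and (\ref{lax2}) in the domain and of the stated
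relation between the functions (\ref{trace}) on $\Gamma$. We write
$E=e^{i\int g\,ds}$.

\begin{center}
The complete list of Lax pairs for the conditions (\ref{G})
\end{center}
\begin{itemize}
\item Neumann condition (\ref{N}):
\[\tilde Y(n)=E\,Y(n).\]
\item Robin conditions (\ref{R}):
\[\tilde Y(n+1)-\epsilon_n\tilde Y(n)
=E\bigl(Y(n+1)+\epsilon_nY(n)\bigr).\]
\item Oblique condition $(\ref{O})_+$:
\[\tilde Y(n)=E\bigl(q_nY(n+1)-q_{n-1}Y(n-1)\bigr).\]
\item Oblique condition $(\ref{O})_-$:
\[q_n\tilde Y(n+1)-q_{n-1}\tilde Y(n-1)=E\,Y(n).\]
\end{itemize}

The arXiv version of \cite{ghz} also lists the conditions
$u(n)=2in\theta+g(\theta)+k(n)$ and
$u_r(n)+\frac iau_\theta(n)=g(\theta)$. They are excluded by Lemma
\ref{Ldir} and Theorem \ref{T1}. Both were derived from equations (39),
(40) of that version, in which the reflection $\theta\to-\theta$ is not
applied to the derivative $\varphi_{2,\theta}$. As printed, these two
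equations are incompatible already for $u=0$. With the sign restored
they become (\ref{lax2}).

\section{Boundary conditions of general form}

Operators of higher order do occur if the condition is not of the form
(\ref{G}). For example, by Lemma \ref{Lrec} the operator
$K=\Lambda+f_n+\omega(n-1)\Lambda^{-1}$ solves (\ref{glue}) when
\[
\beta_n^++\beta_{n+1}^-=f_{n+1}-f_n,\qquad
\partial_sf_n+\beta_nf_n=\omega(n)-\omega(n-1).
\]
This is a boundary condition with auxiliary fields $f_n$. To cover all
conditions at once, we now consider a single solution $u$ for which
(\ref{glue}) has a solution $K$ that is a difference operator. The
factor $E$ is included in $K$, so that
\begin{equation}\label{glue0}
\dot K+V^\top K+KV=0 .
\end{equation}
In this section $\Gamma$, $u$ and $K$ are real analytic, $u$ is defined
in a neighbourhood of $\Gamma$, and we work with germs at a point
$z_0\in\Gamma$.

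The idea of producing new boundary conditions by dressing old ones is
due to Sklyanin \cite{s2}; see also \cite{bg}. What we prove is the
converse. The factorization used below is a difference analogue of the
classical factorization of self-adjoint differential operators. The two
operators $1$ and $J$ at which it ends are those that define the
constraints of types C and B on the Toda hierarchy \cite{kz1},
\cite{kz2}.

We first recall the Darboux transformation \cite{ms}. Let
$\varphi_1,\dots,\varphi_l$ solve (\ref{lax1}), and suppose that
$\tau_n=\det\bigl(\varphi_h(n+j-1)\bigr)_{h,j=1}^l$ is nonzero at $z_0$
for all $n$. Let
\[
\mathcal A=T^l+\dots+(-1)^l\tau_{n+1}/\tau_n
\]
be the operator that annihilates all $\varphi_h$. Its extreme
coefficients are invertible, so any difference operator can be divided
by $\mathcal A$ on the right, with a remainder in the powers
$T^0,\dots,T^{l-1}$. If the operator annihilates all $\varphi_h$, the
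remainder vanishes because $\tau_n\ne0$.

Write either equation of (\ref{lax1}) as $\partial\varphi=L\varphi$. The
operator $(\partial\mathcal A)+\mathcal AL$ annihilates all $\varphi_h$,
so it equals $\hat L\mathcal A$. Comparison of the extreme coefficients
shows that $\hat L$ is again of the form (\ref{lax1}), with the new
solution
\begin{equation}\label{darb}
\hat u(n)=u(n)+\ln(\tau_n/\tau_{n+1}).
\end{equation}
On traces this transformation acts by
$A=e^{\hat u/2+in\alpha}\mathcal A\,e^{-u/2-in\alpha}$, and
\begin{equation}\label{inter}
\dot A+AV=\hat VA .
\end{equation}

In the next two lemmas $K=k_0\Lambda^m+\cdots$ solves (\ref{glue0}),
$K^\top=\sigma K$ with $\sigma=\pm1$, and $k_0(z_0)\ne0$. We denote by
$\Pi_n$ the projection onto the sites $\le n$.

\begin{lemma}\label{LW}
The solutions of $K\psi=0$, $\dot\psi=V\psi$ form a space $\mathcal N$
of dimension $2m$. The bilinear form
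\[
W(\phi,\psi)=\phi^\top[\Pi_n,K]\psi
\]
on $\mathcal N$ is independent of $n$ and $s$, is nondegenerate, and
satisfies $W(\psi,\phi)=-\sigma W(\phi,\psi)$.
\end{lemma}
{\bf Proof.} The extreme coefficients of $K$ are invertible, so any $2m$
consecutive values of $\psi$ are free coordinates on the kernel of $K$.
If $K\psi=0$, then $K(\dot\psi-V\psi)=0$ by (\ref{glue0}). Hence on the
kernel the equation $\dot\psi=V\psi$ is a system of $2m$ linear ordinary
differential equations.

The matrix $[\Pi_n,K]$ has finitely many nonzero entries, and
\begin{equation}\label{W}
W(\phi,\psi)=\sum_{b\le n<c}K_{bc}
\bigl(\phi(b)\psi(c)-\sigma\phi(c)\psi(b)\bigr).
\end{equation}
This gives the symmetry. The block $(K_{bc})$ with
$n-m<b\le n<c\le n+m$ is triangular with nonzero diagonal, so $W$ is
nondegenerate. Since $K\psi=0$ and $\phi^\top K=0$, we have
$\phi^\top[\Pi_n-\Pi_{n-1},K]\psi=0$. For the same reason (\ref{glue0})
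gives
\[
\dot W=-\phi^\top\bigl([\Pi_n,V^\top]K+K[\Pi_n,V]\bigr)\psi=0.
\qquad\Box
\]

\begin{lemma}\label{Lfac}
Suppose that the traces of $\varphi_1,\dots,\varphi_l$ span a subspace
$\mathcal L\subset\mathcal N$ on which $W$ vanishes, and that all
$\tau_n(z_0)\ne0$. Let $l=m$ if $\sigma=1$, and $l=m-1$ if $\sigma=-1$.
Then $\hat u$ satisfies (\ref{N}) if $\sigma=1$ and $(\ref{O})_+$ if
$\sigma=-1$, with
\begin{equation}\label{gnew}
g=l\kappa-i\,\partial_s\ln k_0 .
\end{equation}
If $\sigma=-1$ and $\phi\in\mathcal N$ is $W$-orthogonal to
$\mathcal L$, then $\hat JA\phi=0$.
\end{lemma}
{\bf Proof.} Since $K$ annihilates $\mathcal L$, we have $K=BA$ with a
difference operator $B$. Let $\phi\in\mathcal N$ be orthogonal to
$\mathcal L$, and put $\eta=B^\top\phi$. Then
$A^\top\eta=K^\top\phi=0$. For $\psi\in\mathcal L$ we have $A\psi=0$, so
\[
0=W(\phi,\psi)=\eta^\top[\Pi_0,A]\psi
=\sum_{b\le0<c}A_{bc}\,\eta(b)\psi(c).
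\]
The vectors $(\psi(1),\dots,\psi(l))$ fill $\mathbb C^l$, and the block
$(A_{bc})$ with $-l<b\le0<c\le l$ is triangular and invertible. Hence
$\eta$ vanishes at $l$ consecutive sites. With $A^\top\eta=0$ this gives
$B^\top\phi=\eta=0$.

In particular $B^\top$ annihilates $\mathcal L$. So
$B^\top=\hat K^\top A$ for a difference operator $\hat K$, and
\begin{equation}\label{fac}
K=A^\top\hat KA .
\end{equation}
By (\ref{inter}),
\begin{equation}\label{transfer}
\dot K+V^\top K+KV=
A^\top\bigl(\dot{\hat K}+\hat V^\top\hat K+\hat K\hat V\bigr)A .
\end{equation}
The factors $A$ and $A^\top$ can be cancelled, because their extreme
coefficients are invertible. Thus $\hat K$ solves (\ref{glue0}) for
$\hat u$, it has order $m-l$, and $\hat K^\top=\sigma\hat K$. By Lemma
\ref{Lrec}, $\hat K=\hat k_0$ if $\sigma=1$ and $\hat K=\hat k_0\hat J$
if $\sigma=-1$, with $\hat k_0$ independent of $n$. Hence $\hat u$
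satisfies (\ref{N}) or $(\ref{O})_+$ respectively.

The extreme coefficients of $A$ are
$e^{(\hat u(n)-u(n+l))/2-il\alpha}$ and $(-1)^le^{(u(n)-\hat u(n))/2}$.
So (\ref{fac}) gives $\hat k_0=(-1)^le^{il\alpha}k_0$, and
(\ref{gshift}) gives (\ref{gnew}). The last statement is the equality
$B^\top\phi=0$. $\Box$

\begin{theorem}\label{T2}
Suppose that on an arc of $\Gamma$ the equation (\ref{glue0}) has a
nonzero solution that is a difference operator. Then at every point
$z_0$ of the arc outside a discrete set, some Darboux transform
(\ref{darb}) of $u$ satisfies (\ref{N}) or $(\ref{O})_+$. Conversely, if
such a transform exists at $z_0$, then so does such an operator.
\end{theorem}
{\bf Proof.} One of the solutions $K\pm K^\top$ is nonzero, so we may
assume that $K^\top=\sigma K$. We exclude the zeros of $k_0$ and take
$l$ as in Lemma \ref{Lfac}.

Every $\psi\in\mathcal N$ is the trace of a solution of (\ref{lax1}).
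Indeed, (\ref{lax1}) expresses all $\varphi(n)$ through $\varphi(0)$,
which may be any solution of
\[
4\varphi_{z\bar z}(0)+4u_z(0)\varphi_{\bar z}(0)+\omega(-1)\varphi(0)=0 .
\]
The functions $\psi(0)$, $\psi(-1)$ prescribe $\varphi(0)$ and
$\varphi_{\bar z}(0)$ on $\Gamma$, and the Cauchy--Kovalevskaya theorem
applies. The trace of the resulting solution is $\psi$, because a
solution of $\dot\psi=V\psi$ is determined by two neighbouring
components.

The isotropic $l$-dimensional subspaces of $\mathcal N$ form a connected
complex manifold. For $\sigma=1$ it is the Lagrangian Grassmannian. For
$\sigma=-1$ it is a single orbit of $SO(2m,\mathbb C)$, since $l<m$.

Fix $n$. By (\ref{W}) the subspace on which
$\psi(n+m),\dots,\psi(n+2m-1)$ vanish at $z_0$ is isotropic, and
$\psi(n),\dots,\psi(n+m-1)$ are coordinates on it. So it contains an
$l$-dimensional subspace with $\tau_n(z_0)\ne0$. Thus each equation
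$\tau_n(z_0)=0$ defines a proper analytic subset of the manifold.
Countably many such subsets do not cover it, and Lemma \ref{Lfac}
applies to any $\mathcal L$ outside them.

For the converse, define $K$ by (\ref{fac}) with $\hat K=E$ or
$\hat K=E\hat J$, and use (\ref{transfer}). $\Box$

\bigskip

\noindent The gluing operator of the Robin conditions is an infinite
series. The next lemma shows that they too arise by a Darboux
transformation.

\begin{lemma}\label{Lrob}
Let $u$ satisfy $(\ref{O})_+$. Let $\varphi_1$ be a solution of
(\ref{lax1}) whose trace $\psi$ satisfies $J\psi=0$ and has no zero
components. Then the transform (\ref{darb}) with $l=1$ satisfies
(\ref{R}), with $g+\kappa$ in place of $g$.
\end{lemma}
{\bf Proof.} Put $c_n=q_n\psi(n+1)/\psi(n)=q_{n-1}\psi(n-1)/\psi(n)$.
Since $\dot\psi=\mu\psi$, the function $y=Y/\psi$ satisfies
$\dot y(n)=c_n(y(n+1)-y(n-1))$. For $d(n)=y(n+1)-y(n)$ we obtain
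\[
\dot d(n)=c_{n+1}d(n+1)+(c_{n+1}-c_n)d(n)-c_nd(n-1).
\]
From (\ref{trace}) and (\ref{darb}) we find $\hat\omega(n)=c_{n+1}^2$
and $(AY)(n)=\pm\rho\,d(n)$, where
$\rho^2=e^{-i\alpha}q_n\psi(n)\psi(n+1)$. This quantity is independent
of $n$ because $J\psi=0$, and $\dot\rho/\rho=-i(g+\kappa)$ by
(\ref{KO}). Therefore $\hat\mu_n+i(g+\kappa)=c_{n+1}-c_n$, with
$c_{n+1}=\epsilon_n\hat q_n$ and $\epsilon_n=\pm1$. $\Box$

\section{Periodic reductions of the Toda lattice}

The $\sinh$-Gordon and Tzitzeica equations are reductions of
(\ref{toda}) with $u(n+N)=u(n)$, for $N=2$ and $N=3$. The conditions
(\ref{N})--(\ref{O}) are incompatible with periodicity unless
$\kappa=0$. This alone does not settle the question, since a reduction
may have integrable conditions of its own \cite{bcdr}, \cite{bcr}. The
following result makes no assumption on the boundary condition.

\begin{theorem}\label{T3}
Let $u(n+N)=u(n)$ be smooth up to $\Gamma$. Suppose that (\ref{glue})
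has a smooth solution (\ref{K}) with $k_0\ne0$ that is a difference
operator, or a ratio $P^{-1}Q$ of difference operators with $P$ monic.
Then $\kappa=0$.
\end{theorem}
{\bf Proof.} We take $k_0=1$. Let $\mathcal P_d$ be the space of
polynomials in $n$ of degree at most $d$ whose coefficients are
$N$-periodic in $n$ and smooth in $s$. If $f(n+1)-f(n)$ lies in
$\mathcal P_d$ and $f(0)$ is smooth, then $f\in\mathcal P_{d+1}$. We
claim that
\begin{equation}\label{growth}
k_j(n)-\frac{(2i\kappa n^2)^j}{j!}\in\mathcal P_{2j-1},\qquad
\mathcal P_{-1}=0 .
\end{equation}
This is true for $j=0$. Suppose that it holds up to $j$. Since
$\beta_n^\pm-2in\kappa\in\mathcal P_0$, the recurrence (\ref{rec}) gives
\[
k_{j+1}(n+1)-k_{j+1}(n)-4i\kappa n\frac{(2i\kappa n^2)^j}{j!}
\in\mathcal P_{2j},
\]
and summation over $n$ gives (\ref{growth}) for $j+1$.

Let $PK=Q$. After multiplication on the left by a monomial we may write
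$P=\sum_{h=0}^dP_h(n)\Lambda^h$ with $P_d=1$. Then
$\sum_hP_h(n)k_{j+h}(n+h)=0$ for all $n$ and all large $j$. Hence, for
a large fixed $j$,
\[
\det\bigl(k_{j+l+h}(n+h)\bigr)_{l,h=0}^d=0 .
\]
We divide by $n^{2(d+1)(j+d)}$ and let $n\to\infty$. By (\ref{growth}),
\[
(2i\kappa)^{(d+1)(j+d)}
\det\left(\frac1{(j+l+h)!}\right)_{l,h=0}^d=0 .
\]
If row $l$ of the last matrix is multiplied by $(j+l+d)!$, column $h$
becomes a monic polynomial in $l$ of degree $d-h$. The determinant thus
reduces to a nonzero Vandermonde determinant, and $\kappa=0$. $\Box$

\bigskip

For a reduction one may also glue at fixed values of the spectral
parameter, as in Definition 1 of \cite{ghz}. For first order conditions
on the $\sinh$-Gordon equation this does not help either.

Let $u(n)=(-1)^nv/2$. Then $\Delta v=-4\sinh v$, and the shift
$v\to v+i\pi$ reverses the sign. Put
$\varphi(n)=\lambda^ne^{-u(n)/2}Z(n)$ with $Z(n+2)=Z(n)$. On $\Gamma$ we
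get $\dot Z=M(\lambda)Z$, where
\[
M(\lambda)=\begin{pmatrix}-iv_\nu/2&b\\c&iv_\nu/2\end{pmatrix},\qquad
b=\xi q-\frac1{\xi q},\qquad c=\frac\xi q-\frac q\xi,
\]
$q=e^{v/2}$ and $\xi=\lambda e^{i\alpha}$. The matrices $M(-\lambda)$
and $-M(\lambda)^\top$ are conjugate to $M(\lambda)$ by constant
matrices, and the second is the one given by (\ref{lax2}) with the
parameter $1/\lambda$. So a nontrivial gluing is an invertible solution
of
\begin{equation}\label{F}
\dot F=M(\tilde\lambda)F-FM(\lambda),\qquad
\tilde\lambda^2\ne\lambda^2 .
\end{equation}

\begin{lemma}\label{Lsinh}
Let $\kappa\ne0$ on an arc. For no condition $v_\nu=G(s,v,v_s)$ and no
constants $\lambda$, $\tilde\lambda$ does (\ref{F}) have an invertible
solution whose entries are local functions.
\end{lemma}
{\bf Proof.} Considering the highest derivative, as in Lemma
\ref{Lder}, we find that $F=(f_{jl})$ depends on $s$ and $v$ only. Since
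$M$ is traceless, $\det F$ is constant. The diagonal part of (\ref{F})
is
\[
\dot f_{11}=\tilde bf_{21}-cf_{12},\qquad
\dot f_{22}=\tilde cf_{12}-bf_{21}.
\]
The right-hand sides do not contain $v_s$. So $f_{11}$ and $f_{22}$, and
hence $f_{12}f_{21}$, are independent of $v$. The function
\[
\delta=bc-\tilde b\tilde c
=(\xi^2-\tilde\xi^2)(1-\xi^{-2}\tilde\xi^{-2})
\]
is also independent of $v$. Its zeros are isolated because
$\kappa\ne0$, and we pass to an arc without them. We have
\[
\delta f_{12}=-b\dot f_{11}-\tilde b\dot f_{22},\qquad
\delta f_{21}=-\tilde c\dot f_{11}-c\dot f_{22}.
\]
The coefficients of $q^2$ and $q^{-2}$ in $\delta^2f_{12}f_{21}$ are
\[
-\frac{(\xi\dot f_{11}+\tilde\xi\dot f_{22})^2}{\xi\tilde\xi},\qquad
-\frac{(\tilde\xi\dot f_{11}+\xi\dot f_{22})^2}{\xi\tilde\xi}.
\]
Both must vanish. As $\xi^2\ne\tilde\xi^2$, we get
$\dot f_{11}=\dot f_{22}=0$, and so $f_{12}=f_{21}=0$. The off-diagonal
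part of (\ref{F}) now reads $\tilde bf_{22}=bf_{11}$,
$\tilde cf_{11}=cf_{22}$. Hence $\delta\det F=0$, a contradiction.
$\Box$

\section{Some solutions of the boundary value problems}

Let $\Gamma$ be analytic. Let $\zeta(z)$ be holomorphic with
$\zeta'\ne0$, and real and increasing along $\Gamma$. We start from the
solution $u(n)=-2n\ln|\zeta'|$ of (\ref{toda}), for which (\ref{lax1})
has the solutions
\[
e_\lambda(n)=(\lambda\zeta')^n
\exp\tfrac12\bigl(\lambda\zeta-\lambda^{-1}\bar\zeta\bigr).
\]
On $\Gamma$ we have $\arg\zeta'=-\alpha$, so
$\partial_\nu\ln|\zeta'|=-\kappa$ by the Cauchy--Riemann equations.
Hence $\mu=0$ and $V=|\zeta'|(T-T^{-1})$. Every operator $K=k(T)$ with
constant coefficients then solves (\ref{glue0}). The trace of
$e_\lambda$ is $\lambda^ne^{(\lambda-1/\lambda)\zeta/2}$.

Choose $\lambda_1,\dots,\lambda_l$ so that the numbers
$\lambda_j^{\pm1}$, $1$, $-1$ are distinct. For $\sigma=\pm1$ put
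\[
k(\lambda)=(\lambda-\lambda^{-1})^{(1-\sigma)/2}
\prod_{j=1}^l(\lambda+\lambda^{-1}-\lambda_j-\lambda_j^{-1}),
\]
\[
\varphi_h=e_{\lambda_h}+\sum_{j=1}^l
\frac{C_{hj}}{\lambda_jk'(\lambda_j)}\,e_{1/\lambda_j}
\quad(1\le h\le l),\qquad \varphi_0=e_1+c\,e_{-1}.
\]

\begin{lemma}\label{Lsol}
For generic constants $c$ and $C=\sigma C^\top$, the function
\[
u(n)=-2n\ln|\zeta'|+\ln(\tau_n/\tau_{n+1})
\]
solves (\ref{toda}) away from the zeros of the $\tau_n$, and satisfies
\begin{itemize}
\item[(i)] (\ref{N}), if $\sigma=1$ and $\tau_n$ is built from
$\varphi_1,\dots,\varphi_l$;
\item[(ii)] $(\ref{O})_+$, if $\sigma=-1$ and $\tau_n$ is built from
$\varphi_1,\dots,\varphi_l$;
\item[(iii)] (\ref{R}), if $\sigma=-1$ and $\tau_n$ is built from
$\varphi_0,\varphi_1,\dots,\varphi_l$.
\end{itemize}
In case (ii) the solution $-u(-n)$ satisfies $(\ref{O})_-$.
\end{lemma}
{\bf Proof.} For $K=k(T)$ the space $\mathcal N$ is spanned by the
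traces of the $e_\lambda$ with $k(\lambda)=0$. A shift of $n$ in
(\ref{W}) multiplies $W(e_{\lambda'},e_\lambda)$ by $\lambda\lambda'$,
so this number vanishes unless $\lambda\lambda'=1$. Also (\ref{W}) gives
$W(e_{1/\lambda},e_\lambda)=\lambda k'(\lambda)$. Therefore
\[
W(\varphi_h,\varphi_j)=C_{hj}-\sigma C_{jh}=0,\qquad 1\le h,j\le l,
\]
and for $\sigma=-1$ also $W(\varphi_0,\varphi_j)=0$.

Each $\tau_n(z_0)$ is a polynomial in $C$ and $c$. At $C=0$, $c=0$ it is
a nonzero multiple of a Vandermonde determinant. So all of them are
nonzero outside countably many hypersurfaces. Now (i) and (ii) follow
from Lemma \ref{Lfac}. By the last statement of that lemma, Lemma
\ref{Lrob} applies to the solution (ii) and the eigenfunction
$\mathcal A\varphi_0$. The composition of the two transformations has
the kernel spanned by $\varphi_0,\dots,\varphi_l$, which gives (iii).
The identities extend from $z_0$ by analytic continuation. Finally, the
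symmetry $u(n)\to-u(-n)$ of (\ref{toda}) exchanges the signs in
(\ref{O}) and replaces $g$ by $-g$. $\Box$

\bigskip

For the unit circle we take $\zeta=-i\ln z$ and
$\lambda_j=i\bigl(N_j+\sqrt{N_j^2-1}\bigr)$, with distinct integers
$N_j\ge2$. Then
\[
e_{\lambda_j^{\pm1}}(n)=(-i\lambda_j^{\pm1}/z)^n\,
r^{\sqrt{N_j^2-1}}\,e^{\pm iN_j\theta},\qquad
e_{\pm1}(n)=(\mp i/z)^n\,r^{\mp i},
\]
so the $\tau_n$ are single-valued in the punctured disc. By
(\ref{gnew}) and Lemma \ref{Lrob}, $g=l$ in cases (i), (ii) and $g=l+1$
in case (iii). Any other smooth $g(\theta)$ is reached by adding to all
$u(n)$ one function harmonic in the punctured disc.

For example, take case (iii) with $l=0$ and subtract the harmonic term
$\ln(iz)$. We obtain
\[
u(n)=2n\ln r+(-1)^n\ln\frac{1+c\,r^{2i}}{1-c\,r^{2i}},\qquad |c|<1 .
\]
This solution is smooth for $r>0$. On $r=1$ we have
\[
u_r(n)-2n=(-1)^n\frac{4ic}{1-c^2}=i(q_n-q_{n-1}),
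\]
which is (\ref{R}) with $g=0$ and $\epsilon_n=1$.

\section{Conclusion}

We have found all conditions on the normal derivatives of the infinite
Toda lattice that are integrable in the sense of Definition \ref{D}, on
any smooth curve. They form four families, and no Dirichlet condition is
integrable. For conditions of any form, with analytic data, a gluing
difference operator exists locally exactly when a Darboux transformation
leads to the Neumann or to the oblique condition. For periodic
reductions such a gluing forces the boundary to be straight. We have not
treated gluing matrices that are infinite on both sides of the diagonal,
the complete list for a fixed period on a straight line, or the
well-posedness of the problems found.

\begin{thebibliography}{99}

\bibitem{s} E.~K. Sklyanin, Boundary conditions for integrable
equations, Funct. Anal. Appl. 21, 164 (1987).

\bibitem{aggh} V. Adler, B. G\"urel, M. G\"urses, I. Habibullin,
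Boundary conditions for integrable equations, J. Phys. A 30, 3505
(1997).

\bibitem{hg} I.~T. Habibullin, E.~V. Gudkova, Boundary conditions for
multidimensional integrable equations, Funct. Anal. Appl. 38, 138
(2004).

\bibitem{h} I.~T. Habibullin, Multidimensional integrable boundary
problems, arXiv:nlin/0401028.

\bibitem{ghz} M. G\"urses, I. Habibullin, K. Zheltukhin, Integrable
nonlinear equations on a circle, arXiv:0706.0401. All comparisons and
equation numbers refer to this version. See also Integrable boundary
value problems for elliptic type Toda lattice in a disk, J. Math. Phys.
48, 102702 (2007).

\bibitem{v1} V.~L. Vereshchagin, Explicit solutions to boundary problems
for 2+1-dimensional integrable systems, arXiv:1012.3521.

\bibitem{v2} V.~L. Vereshchagin, Integrable boundary conditions for
(2+1)-dimensional models of mathematical physics, Theor. Math. Phys.
171, 792 (2012).

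\bibitem{cdrs} E. Corrigan, P.~E. Dorey, R.~H. Rietdijk, R. Sasaki,
Affine Toda field theory on a half line, Phys. Lett. B 333, 83 (1994).

\bibitem{bcdr} P. Bowcock, E. Corrigan, P.~E. Dorey, R.~H. Rietdijk,
Classically integrable boundary conditions for affine Toda field
theories, Nucl. Phys. B 445, 469 (1995).

\bibitem{bcr} P. Bowcock, E. Corrigan, R.~H. Rietdijk, Background field
boundary conditions for affine Toda field theories,
arXiv:hep-th/9510071.

\bibitem{hv} I.~T. Habibullin, A.~N. Vil'danov, Integrable boundary
conditions for nonlinear lattices, CRM Proc. Lecture Notes 25, 173
(2000); arXiv:solv-int/9812002.

\bibitem{s2} E.~K. Sklyanin, Boundary conditions for integrable quantum
systems, J. Phys. A 21, 2375 (1988).

\bibitem{bg} Z. Bajnok, A. George, From defects to boundaries, Int. J.
Mod. Phys. A 21, 1063 (2006).

\bibitem{kz1} I. Krichever, A. Zabrodin, Constrained Toda hierarchy and
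turning points of the Ruijsenaars--Schneider model, arXiv:2109.05240.

\bibitem{kz2} I. Krichever, A. Zabrodin, Toda lattice with constraint of
type B, arXiv:2210.12534.

\bibitem{ms} V.~B. Matveev, M.~A. Salle, Darboux Transformations and
Solitons, Springer, Berlin (1991).

\end{thebibliography}

\end{document}
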